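\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\ZFL}{{\sf ZFL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Refl}{\mathrm{Refl}}

\title{Reducing weak compactness without cut-elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short model-theoretic proof of Arai's theorem that, over
$\ZF+(V=L)$, the $\Sigma^1_2$-consequences of weak compactness follow from a
scheme built from Mostowski collapses and the Mahlo operation. Our scheme
replaces the original one, which turns out to be refutable, and it is the
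weakest scheme for which the theorem holds.
\end{abstract}

\section{Introduction}\label{sect:intro}

We take $\Pi^1_1$-indescribability as the definition of weak compactness.
A weakly compact $\kappa$ is inaccessible, and a $\Pi^1_1$-sentence true in
$\langle V_\kappa,\in,A\rangle$ is true in
$\langle V_\pi,\in,A\cap V_\pi\rangle$ for stationarily many inaccessible
$\pi<\kappa$, cf.\ \cite[\S6]{Kanamori}.
Throughout, `regular' means `uncountable regular cardinal', and the Mahlo
operation is
\[
\kappa\in M(X):\Leftrightarrow
\kappa\mbox{ is regular and }X\cap\kappa\mbox{ is stationary in }\kappa .
\]
We have
\begin{equation}\label{eq:MM}
M(M(X))\subset M(X).
\end{equation}
Indeed, if $\kappa\in M(M(X))$ and $D$ is club in $\kappa$, then some limit
point $\pi<\kappa$ of $D$ is in $M(X)$, and $D\cap\pi$ meets $X$.
Conversely, since stationarity is $\Pi^1_1$,
\begin{equation}\label{eq:wc}
\kappa\in M(X)\Rightarrow\kappa\in M(M(X))
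\quad\mbox{for weakly compact }\kappa .
\end{equation}

We work in $\ZFL:=\ZF+(V=L)$ and use the following textbook facts, cf.\
\cite[Ch.~II]{Devlin} and \cite[Ch.~13]{Jech}. Here $\beta>\omega$ is a limit
ordinal, and $\Hull^\beta(P)$ is the set of elements of $L_\beta$ definable in
$L_\beta$ with parameters from $P$.
\begin{itemize}
\item The map $\gamma\mapsto L_\gamma$ and the well-ordering $<_L$ are absolute
for $L_\beta$, and $\Hull^\beta(P)$ is the least elementary submodel of
$L_\beta$ including $P$. Each $N\prec L_\beta$ collapses to an $L_\delta$ with
$\delta\le\beta$ a limit.
\item Let $\kappa<\beta$ be regular. For finite $P$, the $\alpha<\kappa$ with
$\Hull^\beta(\alpha\cup P)\cap\kappa=\alpha$ form a club. If
$\kappa\in N\prec L_\beta$ and $N\cap\kappa=\alpha<\kappa$, the collapse of $N$
sends $\kappa$ to $\alpha$, and sends each $A\in N$ with $A\subset L_\kappa$ to
$A\cap L_\alpha$.
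\item $\mathcal{P}(L_\alpha)\subset L_{\alpha^+}$ for infinite $\alpha$. A
regular limit cardinal $\kappa$ is inaccessible, $V_\kappa=L_\kappa$, and
$\{\alpha<\kappa:V_\alpha=L_\alpha\}$ is club.
\end{itemize}

Let $\Refl(\kappa)$ say that $\kappa$ is regular and that
$M(X)\cap\kappa\ne\emptyset$ for every stationary $X\subset\kappa$.
The next proposition is due to Jensen \cite[\S6]{Jensen}. We include his
argument, adapted from the presentation in \cite[\S1]{Arai}. Since reflection
takes place at regular cardinals, no fine structure is needed.

\begin{proposition}\label{prp:Jensen}
$\ZFL$ proves that $\Refl(\kappa)$ implies that $\kappa$ is weakly compact.
\end{proposition}
\bprf
Applying $\Refl(\kappa)$ to the sets $\kappa\setminus\alpha$ shows that $\kappa$
is a limit cardinal. So $V_\kappa=L_\kappa$. Let $A\subset L_\kappa$, and let
$\forall X\chi$ be a $\Pi^1_1$-sentence true in $\langle L_\kappa,\in,A\rangle$.
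A \emph{counterexample at} $\alpha$ is a set $X\subset L_\alpha$ with
$\langle L_\alpha,\in,A\cap L_\alpha,X\rangle\models\lnot\chi$.
Let $S$ be the set of $\alpha<\kappa$ for which there are a limit $\beta>\alpha$
and $p\in L_\beta$ such that
\begin{enumerate}
\item[(a)] $L_\beta$ contains no counterexample at $\alpha$, and
\item[(b)] there is no $N\prec L_\beta$ with $p\in N$ and $N\cap\alpha\in\alpha$.
\end{enumerate}

We first show that $S$ meets each club $D\subset\kappa$. Put
$q=\langle\kappa,A,D\rangle$ and $N_\gamma=\Hull^{\kappa^+}(\gamma\cup\{q\})$.
Let $\alpha$ be least with $N_\alpha\cap\kappa=\alpha$, and let
$j:L_\beta\to L_{\kappa^+}$ invert the collapse of $N_\alpha$. By elementarity,
(a) holds and $D$ is unbounded in $\alpha$, so $\alpha\in D$. If $N$ violated
(b) for $p=j^{-1}(q)$, with $N\cap\alpha=\gamma<\alpha$, then
$N_\gamma\subset j[N]$ and hence $N_\gamma\cap\kappa=\gamma$. This contradicts
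the choice of $\alpha$. Thus $\alpha\in S\cap D$.

By $\Refl(\kappa)$ pick $\pi<\kappa$ in $M(S\cap\{\alpha:V_\alpha=L_\alpha\})$.
Then $V_\pi=L_\pi$, and it remains to exclude a counterexample $X$ at $\pi$.
Given one, choose $\alpha\in S\cap\pi$ such that
$\Hull^{\pi^+}(\alpha\cup\{\pi,A\cap L_\pi,X\})$ meets $\pi$ in $\alpha$. The
collapse $L_\delta$ of this hull contains a counterexample at $\alpha$. So if
$\beta,p$ witness $\alpha\in S$, then $\beta<\delta$ by (a). As $\pi$ is regular,
$L_{\pi^+}$ satisfies: for every limit $\gamma>\pi$ and $r\in L_\gamma$ there is
$N\prec L_\gamma$ with $r\in N$ and $N\cap\pi\in\pi$. Hence $L_\delta$ satisfies
the same statement about $\alpha$. Its instance for $\beta$ and $p$
contradicts (b).
\eprf

Our aim is the following theorem, stated by Arai as \cite[Theorem 1.3]{Arai}.
For a $\Sigma^1_2$-sentence $\varphi\equiv\exists Y\forall X\chi$, we write
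$\varphi^{V_\K}$ for its truth in $V_\K$, with $X,Y$ ranging over all subsets of
$V_\K$. The axiom $\mathbb{K}$ asserts that some cardinal is weakly compact, and
$I_0$ is the least weakly inaccessible cardinal.

\begin{theorem}\label{th:main}
There is a sequence of $\Sigma_{n+1}$-formulae $\theta_n(x)$, $n<\omega$, with
these properties.
\begin{enumerate}
\item\label{main1} For every $n$, $\ZFL$ proves that all weakly compact cardinals
$\K$ satisfy $\theta_n(\K)$, and that
\[
\forall\K\,[\theta_{n+1}(\K)\to\K\in M(\{\pi<\K:\theta_n(\pi)\})].
\]
\item\label{main2} Let $\varphi$ be a $\Sigma^1_2$-sentence. If $\ZF$, or even
$\ZFL$, proves that $\varphi^{V_\K}$ holds for all weakly compact $\K$, then for
some $n$
\[
\ZFL\vdash\forall\K\,[\theta_n(\K)\to\varphi^{V_\K}].
\]
\item\label{main3} $\ZFL+(\K\mbox{ is weakly compact})$ is conservative over
$\ZFL+\{\theta_n(\K):n<\omega\}$ for the sentences $\varphi^{V_\K}$ with
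$\varphi\in\Sigma^1_2$. The theory $\ZFL+\mathbb{K}$ is conservative over
$\ZFL+\{\exists\K\,\theta_n(\K):n<\omega\}$ for the sentences $\varphi^{V_{I_0}}$
with $\varphi$ first-order. For every $n$, $\ZF+\mathbb{K}$ proves that
$T_n:=\ZFL+\exists\K\,\theta_n(\K)$ has a model.
\end{enumerate}
\end{theorem}

For $n\geq 1$ our formula is
\[
\theta_n(x):\Leftrightarrow
\exists\beta\,[(x,\beta)\in Mc^n\land L_\beta\models\ZFL_n].
\]
Here $\ZFL_n$ is the conjunction of the first $n$ axioms of $\ZFL$ in a fixed
recursive enumeration. The class $Mc^n$ is obtained by $n$ rounds of collapsing
a Skolem hull and applying $M$, see Definition \ref{df:Mc}. These formulae
mention neither weak compactness nor provability.

They are not the formulae $x\in Mh_n^{\omega_n(I+1)}$ proposed in \cite{Arai},
and a change is unavoidable: \emph{those formulae are refutable}, by
Proposition \ref{prp:empty}. We do not recover an iteration indexed by the
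notations $\omega_n(I+1)$. Their task of accounting for the axioms of $\ZF$ is
taken over by the condition $L_\beta\models\ZFL_n$. The change does not weaken
the conservation statement, because every scheme for which that statement holds
implies ours (Proposition \ref{prp:optimal}).

\medskip
The theorem has its origin in ordinal analysis. Rathjen \cite{Rathjen} analysed
$\Pi_3$-reflection by means of transfinitely iterated Mahlo classes, and Arai
\cite{consv} reduced $\Pi_{N+1}$-reflection to iterated $\Pi_N$-reflection.
The argument of \cite{Arai}, continued in \cite{AraiII}, transfers these methods
to $\ZF$. It uses collapsing functions on notations below $\varepsilon_{I+1}$,
operator controlled infinitary derivations, cut-elimination, and the
conservativity of an intuitionistic fixed point theory. We know of no other
earlier approach to the theorem. References to \cite{Arai} are to the arXiv
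text.

From \cite{Arai} we keep the use of Jensen's theorem, of $<_L$-least witnesses,
and of cardinals closed under a Skolem hull. Collapsed submodels that are correct
at their critical point occur in the small embedding characterizations of
indescribability by Holy, L\"ucke and Njegomir \cite{HLN}, which build on Hauser
\cite{Hauser}. The first step of Lemma \ref{lem:wc} is the familiar diagonal
stationary reflection at a weakly compact cardinal; see \cite{FLH} for
principles of this kind. Describing the consequences of a theory through
reflection for its finite fragments is a classical method, cf.\ \cite{KL}.

\medskip
The paper is arranged as follows. Section \ref{sect:classes} defines the classes
$Mc^k$, shows that weakly compact cardinals give members of each of them, and
examines the classes of \cite{Arai}. Section \ref{sect:inside} shows that if
$(\kappa,\beta)\in Mc^{k+1}$, then $L_\beta$ satisfies $\Refl(\kappa)$ and is
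right about the stationary sets it defines from $\kappa$. A proof from weak
compactness can then be carried out inside $L_\beta$ and its conclusion
transferred to the universe. This is done in Section \ref{sect:proof}.

\section{Mahlo classes for weakly compact cardinals}\label{sect:classes}

A \emph{pair} is $(\kappa,\beta)$ with $\kappa$ regular and $\beta>\kappa$ a
limit ordinal. For a pair put
\[
H_{\kappa,\beta}(\alpha):=\Hull^\beta(\alpha\cup\{\kappa\}),\qquad
C_{\kappa,\beta}:=\{\alpha<\kappa:H_{\kappa,\beta}(\alpha)\cap\kappa=\alpha\}.
\]
For $\alpha$ in the club $C_{\kappa,\beta}$, let
$j_\alpha:L_{\beta(\alpha)}\to L_\beta$ invert the Mostowski collapse of
$H_{\kappa,\beta}(\alpha)$. It is elementary, it is the identity on $\alpha$, and
$j_\alpha(\alpha)=\kappa$. We omit the subscripts $\kappa,\beta$ when the pair is
fixed.

\begin{definition}\label{df:Mc}
{\rm The classes $Mc^k$ of pairs are given by recursion on $k<\omega$.
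\begin{enumerate}
\item $(\kappa,\beta)\in Mc^0$ iff $\kappa\in M(X)$ for every
$X\in\mathcal{P}(\kappa)\cap L_\beta$ such that $L_\beta\models\kappa\in M(X)$.
\item $(\kappa,\beta)\in Mc^{k+1}$ iff $\kappa\in M(S^k_{\kappa,\beta})$, where
\[
S^k_{\kappa,\beta}:=\{\pi\in C_{\kappa,\beta}:
\pi\mbox{ is regular and }(\pi,\beta(\pi))\in Mc^k\}.
\]
\end{enumerate}
For $n\ge1$ let $\theta_n$ be as in Section \ref{sect:intro}, and let
$\theta_0(x)$ be $x=x$.}
\end{definition}

\begin{proposition}\label{prp:local}
The statement $(\kappa,\beta)\in Mc^n\land L_\beta\models\ZFL_n$ is absolute for
$V_\lambda$ whenever $\lambda>\beta$ is a limit. For $n\geq1$, $\theta_n$ is
equivalent to a $\Sigma_2$-formula.
\end{proposition}
\bprf
The statement involves only the levels $L_\gamma$ for $\gamma\le\beta$, their
satisfaction relations, hulls and collapses, and subsets of $\kappa$ and
$\kappa\times\kappa$. All of these lie in $V_\lambda$. Hence $\theta_n(x)$ holds
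iff there are a limit $\lambda$ and a set $v=V_\lambda$ with $x\in v$ and
$v\models\theta_n(x)$. The relation $v=V_\lambda$ is $\Pi_1$.
\eprf

We identify $\theta_n$ with this $\Sigma_2$-formula. Thus $\theta_n$ is
$\Sigma_{n+1}$ for every $n$.

\begin{lemma}\label{lem:step}
For every pair $(\kappa,\beta)$ we have $S^{k+1}=M(S^k)\cap\kappa$.
\end{lemma}
\bprf
Let $\pi\in C$ be regular. For $\alpha<\pi$, $j_\pi$ maps
$H_{\pi,\beta(\pi)}(\alpha)$ isomorphically onto $H_{\kappa,\beta}(\alpha)$.
So $C_{\pi,\beta(\pi)}=C\cap\pi$, and the two hulls have the same collapse.
Therefore $S^k_{\pi,\beta(\pi)}=S^k\cap\pi$, and $\pi\in S^{k+1}$ iff
$\pi\in M(S^k)$. Finally, every $\pi\in M(S^k)\cap\kappa$ is regular, and it
belongs to $C$ because $C$ is closed.
\eprf

\begin{lemma}\label{lem:wc}
If $\kappa$ is weakly compact and $\beta\ge\kappa^+$ is a limit, then
$(\kappa,\beta)\in Mc^{k+1}$ for every $k$.
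\end{lemma}
\bprf
As $\mathcal{P}(\kappa)\subset L_\beta$, stationarity in $\kappa$ is absolute for
$L_\beta$. List as $X_i$ $(i<\kappa)$ the stationary subsets of $\kappa$ that
belong to $H(\kappa)$. Let $D$ be the set of $\alpha\in C$ such that each
stationary subset of $\kappa$ in $H(\alpha)$ is $X_i$ for some $i<\alpha$. Since
$H$ is continuous and $|H(\alpha)|<\kappa$ for $\alpha<\kappa$, $D$ is club.

`Every $X_i$ is stationary' is a $\Pi^1_1$-sentence in the predicate
$\{(i,\xi):\xi\in X_i\}$. So stationarily many regular $\pi\in D$ satisfy
$\pi\in M(X_i)$ for all $i<\pi$. Each such $\pi$ is in $S^0$. For if
$Z\subset\pi$ is stationary in the sense of $L_{\beta(\pi)}$, then
$j_\pi(Z)\in H(\pi)$ is stationary in $\kappa$, whence $Z=X_i\cap\pi$ for some
$i<\pi$.

Thus $S^0$ is stationary. By (\ref{eq:wc}) and Lemma \ref{lem:step}, so is every
$S^k$.
\eprf

\subsection{The classes $Mh^\alpha_n[\Theta]$}

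Nothing in this subsection is used in the proof of Theorem \ref{th:main}.
In \cite[Definition 2.3]{Arai}, $\Theta$ is a finite subset of $\K+1$,
$\pi\le\K$ is regular, and $\alpha<\varepsilon_{I+1}$, where $I>\K$ stands for the
order type of all ordinals. One of the requirements for
$\pi\in Mh^\alpha_n[\Theta]$ is
\begin{equation}\label{eq:Arai}
\pi\in M(Mh_n^\xi[\Theta\cup\{\pi\}])\quad\mbox{for all }
\xi\in\mathcal{H}_{\xi,n}[\Theta\cup\{\pi\}](\pi)\cap\alpha .
\end{equation}
Here $\mathcal{H}_{\xi,n}[\Theta'](\pi)$ is a certain Skolem hull of
$\pi\cup\Theta'$. We need only that it includes $\Theta'$.

\begin{proposition}\label{prp:empty}
If $\pi\in Mh_n^\alpha[\Theta]$, then $\alpha\le\pi$. In particular
$Mh_n^{\omega_n(I+1)}[\Theta]$ is empty.
\end{proposition}
\bprf
Otherwise let $\pi$ be least such that $\pi\in Mh_n^\alpha[\Theta]$ for some
$\Theta$ and some $\alpha>\pi$. Then (\ref{eq:Arai}) applies to $\xi=\pi$, and
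yields $\rho<\pi$ with $\rho\in Mh_n^\pi[\Theta\cup\{\pi\}]$. This contradicts the
minimality of $\pi$.
\eprf

The proof of \cite[Lemma 2.6.3]{Arai}, which places weakly compact cardinals in
these classes, chooses an injection $f$ that maps
$\mathcal{H}_{\alpha,n}[\Theta\cup\{\pi\}](\pi)$ into $\pi$ for all weakly
inaccessible $\pi\le\K$. Such an $f$ would be injective and regressive on a
stationary set, contrary to Fodor's lemma.

Keeping $\Theta$ empty throughout (\ref{eq:Arai}) avoids the contradiction, but
the resulting classes are too weak. Suppose $\K$ is greatly Mahlo \cite{BTW},
that is, some proper normal filter $F$ on $\K$ contains the set of regular
cardinals and is closed under $M$. Only the $\K$ many indices
$\xi\in\mathcal{H}_{\xi,n}(\K)$ matter. Modulo a non-stationary set, the class
with such an index includes the regular members of a diagonal intersection of
sets $M(Mh^\xi_n)$ with smaller indices. By induction all these classes lie in
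$F$, so $\K$ satisfies the modified formulae. But for the least greatly Mahlo
$\K$, the sentence `there is a greatly Mahlo cardinal' fails in $V_\K$, although
it holds there whenever $\K$ is weakly compact.

\section{Weak compactness in a level of $L$}\label{sect:inside}

\begin{lemma}\label{lem:inside}
Let $(\kappa,\beta)\in Mc^{k+1}$.
\begin{enumerate}
\item\label{in1} $S^0$ is stationary in $\kappa$, and $\kappa$ is inaccessible.
\item\label{in2} Let $X\subset\kappa$ be an element of $L_\beta$ that is
definable in $L_\beta$ from $\kappa$. If $L_\beta\models\kappa\in M(X)$, then
$S^0\subset M(X)$, and $X$ is stationary in $\kappa$.
\item\label{in3} $L_\beta\models\Refl(\kappa)$.
\end{enumerate}
\end{lemma}
\bprf

\ref{lem:inside}.\ref{in1}.
$S^k$ is stationary. By Lemma \ref{lem:step} and (\ref{eq:MM}), applied $k$
times, so is $S^0$. In particular $\kappa$ is a regular limit cardinal.

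\ref{lem:inside}.\ref{in2}.
Let $\pi\in S^0$. We have $X\in H(\pi)$, so $j_\pi(X\cap\pi)=X$ and
$L_{\beta(\pi)}\models\pi\in M(X\cap\pi)$. Since $(\pi,\beta(\pi))\in Mc^0$, this
gives $\pi\in M(X)$. Hence $\kappa\in M(S^0)\subset M(M(X))\subset M(X)$.

\ref{lem:inside}.\ref{in3}.
$\kappa$ is regular in $L_\beta$. If $\Refl(\kappa)$ fails there, let $X$ be the
$<_L$-least $X\subset\kappa$ in $L_\beta$ for which $L_\beta$ satisfies
$\kappa\in M(X)$ and $M(X)\cap\kappa=\emptyset$. It is definable in $L_\beta$ from
$\kappa$, so any $\pi\in S^0$ is in $M(X)$. The statement $\pi\in M(X)$ is
$\Pi_1$, and therefore holds in $L_\beta$. This is a contradiction.
\eprf

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

\ref{th:main}.\ref{main1}.
Let $\K$ be weakly compact and $n\geq1$. The L\'evy reflection theorem provides a
limit $\beta\geq\K^+$ with $L_\beta\models\ZFL_n$. By Lemma \ref{lem:wc},
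$\beta$ witnesses $\theta_n(\K)$. The case $n=0$ is trivial.

Next let $\beta$ witness $\theta_{n+1}(\K)$. Then $\K\in M(S^n)$. For
$\pi\in S^n$ we have $(\pi,\beta(\pi))\in Mc^n$, and
$L_{\beta(\pi)}\models\ZFL_n$ by the elementarity of $j_\pi$. So
$\theta_n(\pi)$ holds for all $\pi\in S^n$.

\medskip
\ref{th:main}.\ref{main2}.
Suppose that $\ZFL$ proves $\varphi^{V_\K}$ for all weakly compact $\K$, where
$\varphi\equiv\exists Y\forall X\chi$. For $Y\subset L_\kappa$ put
\[
R(\kappa,Y):=\{\alpha<\kappa:\ \langle L_\alpha,\in,X,Y\cap L_\alpha\rangle
\models\chi\mbox{ for all }X\subset L_\alpha\},
\]
and let $\sigma$ be the sentence
\[
\forall\kappa\,[\Refl(\kappa)\to
\exists Y\subset L_\kappa\,\exists R\,(R=R(\kappa,Y)\land\kappa\in M(R))].
\]
Then $\ZFL\vdash\sigma$. Indeed, if $\Refl(\kappa)$, then $\kappa$ is weakly
compact by Proposition \ref{prp:Jensen}. So $\varphi^{V_\kappa}$ has a witness
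$Y\subset V_\kappa=L_\kappa$, and $R(\kappa,Y)$ is stationary by indescribability.
Fix $n\ge1$ with $\ZFL_n\vdash\sigma$.

Now argue in $\ZFL$, and let $\beta$ witness $\theta_n(\K)$. Then $L_\beta$
satisfies $\sigma$, and it satisfies $\Refl(\K)$ by Lemma
\ref{lem:inside}.\ref{in3}. Let $Y,R\in L_\beta$ be the witnesses that $\sigma$
provides for $\K$, with $Y$ chosen $<_L$-least. The set $R$ is definable in
$L_\beta$ from $\K$, so it is stationary by Lemma \ref{lem:inside}.\ref{in2}.
Moreover $R$ is the true $R(\K,Y)$, because
$\mathcal{P}(L_\alpha)\subset L_\K\subset L_\beta$ for all $\alpha<\K$.

Let $X\subset L_\K$ be arbitrary. For club many $\alpha<\K$,
\[
\langle L_\alpha,\in,X\cap L_\alpha,Y\cap L_\alpha\rangle\prec
\langle L_\K,\in,X,Y\rangle .
\]
One of these $\alpha$ lies in $R$, so $\chi$ holds in both structures. Since
$V_\K=L_\K$ by Lemma \ref{lem:inside}.\ref{in1}, $Y$ witnesses $\varphi^{V_\K}$.

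\medskip
\ref{th:main}.\ref{main3}.
The first assertion is immediate from the preceding two parts. For the second,
suppose $\ZFL+\mathbb{K}\vdash\varphi^{V_{I_0}}$. Let $\psi$ be the first-order
sentence `$I_0$ exists and $\varphi^{V_{I_0}}$'. A weakly compact $\K$ is above
$I_0$, so $\ZFL$ proves $\psi^{V_\K}$ for such $\K$. The proof of
\ref{th:main}.\ref{main2} gives $n\ge1$ for which $\theta_n(\K)$ implies
$\psi^{V_\K}$. It also implies that $\K$ is inaccessible, and so
$\varphi^{V_{I_0}}$ follows.

For the last assertion we may work in $L$, since weak compactness relativizes to
$L$ \cite[\S6]{Kanamori}. Let $\K$ be weakly compact, let $\beta$ witness
$\theta_{n+1}(\K)$, and take $\pi\in S^n$. As $|H(\pi)|=\pi$, we have
$\beta(\pi)<\K$. By Proposition \ref{prp:local}, $\theta_n(\pi)$ holds in
$V_\K=L_\K$, which is therefore a model of $T_n$.
\eprf

We close by showing that no weaker scheme would do.

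\begin{proposition}\label{prp:optimal}
For $n\geq1$ there is a $\Sigma^1_2$-sentence $\varphi_n$ such that $\ZFL$ proves
$\theta_n(\K)\leftrightarrow\varphi_n^{V_\K}$ for ordinals $\K>0$. Consequently,
any extension of $\ZFL$ that proves all $\Sigma^1_2$-consequences
$\varphi^{V_\K}$ of $\ZFL+(\K\mbox{ is weakly compact})$ proves every
$\theta_n(\K)$.
\end{proposition}
\bprf
$\theta_n(\K)$ implies that $\K$ is inaccessible, which is a $\Pi^1_1$-property of
$V_\K$. So let $\K$ be inaccessible. As in Lemma \ref{lem:step}, replacing
$L_\beta$ by the collapse of $H(\K)$ leaves $S^{n-1}$ unchanged. Hence we may
restrict to witnesses $\beta<\K^+$.

Such an $L_\beta$, with its satisfaction relation and the position of each
ordinal $\le\K$, is coded by a set $Y\subset V_\K$. That $Y$ codes a limit level
$L_\beta\models\ZFL_n$ with $\beta>\K$ is first-order over
$\langle V_\K,\in,Y\rangle$. This is because all $\omega$-sequences from $\K$ lie
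in $V_\K$, and a single sentence characterizes the limit levels of $L$ among
transitive sets \cite[Ch.~13]{Jech}. The coded hulls $H(\alpha)$, $\alpha<\K$,
and their collapses belong to $V_\K$. So $S^{n-1}$ is first-order definable over
$\langle V_\K,\in,Y\rangle$ by Proposition \ref{prp:local}, and its stationarity
is $\Pi^1_1$. Quantifying $Y$ existentially gives $\varphi_n$. The consequence
follows from Theorem \ref{th:main}.\ref{main1}.
\eprf

\end{document}
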